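# Hamilton paths with prescribed ends in honeycomb tori and generalized dihedral Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach asked whether every honeycomb toroidal graph is Hamilton-laceable. We prove this for all but finitely many of these graphs. We deduce that the Chen–Quimpo theorem on abelian groups holds for every sufficiently large generalized dihedral group: each connected Cayley graph of valency at least three is Hamilton-connected, or is bipartite and Hamilton-laceable.

## 1. Introduction

A graph is *Hamilton-connected* if any two vertices are the ends of a Hamilton path. A bipartite graph is *Hamilton-laceable* if this holds for any two vertices in opposite parts.

Let $A$ be a finite abelian group and $S\subseteq A$. The *Haar graph* $H(A,S)$ has vertices $x^-,x^+$ for $x\in A$, and edges $x^-(x+s)^+$ for $s\in S$. It is connected exactly when $S-S$ generates $A$. Every Cayley graph on the generalized dihedral group $\mathrm{Dih}(A)$ consists of some $H(A,S)$ together with the edges $x^\pm(x+r)^\pm$, $r\in R$, for a possibly empty set $R=-R$. The *honeycomb toroidal graphs*, which are the quotients of the hexagonal tiling by translation lattices, are connected cubic Haar graphs.

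**Problem** (Alspach [1, Research Problem 1], going back to [3]). Is every honeycomb toroidal graph Hamilton-laceable?

### Previous results

The strongest general results are the following three, and we use all of them.

* **Chen–Quimpo [7].** A connected Cayley graph of valency at least 3 on a finite abelian group is Hamilton-connected, or is bipartite and Hamilton-laceable.
* **Alspach–Chen–Dean [2].** The same holds for $\mathrm{Dih}(A)$ when $|A|$ is even.
* **Chen–Ou–Qin–Xia–Yuan [8].** Every connected Cayley digraph on a generalized dihedral group of order at least 4 has a directed Hamilton cycle. In particular, the connected Cayley graphs on these groups are Hamiltonian. The cubic dihedral case is due to Alspach and Zhang [4].

For odd $|A|$, laceability was known in special cases. These include cycles with short chords or with chord lengths satisfying certain congruences [3], and graphs of order less than 48 [12]. See [1] for a survey.

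### New results

**Theorem A.** Every connected cubic Haar graph $H(A,S)$ with $|A|\ge 10^{61}$ is Hamilton-laceable.

**Theorem B.** With finitely many possible exceptions, every connected Cayley graph of valency at least 3 on a generalized dihedral group is Hamilton-connected, or is bipartite and Hamilton-laceable.

The constant is not optimized. For elongated tori no lower bound on the order is needed (Proposition 5). The finitely many remaining cases of the Problem are not settled here.

### Method

We start from the lifting idea that Du and Zhou [9], following [11], use for vertex-transitive graphs of order $6p$. One passes to the quotient by a semiregular automorphism and uses the choice between parallel edges to control the lift of a walk.

A cubic Haar graph has such a quotient, a cycle in which every second edge is doubled. We lift a walk that may wind around this cycle several times, and use it as an *alternating path* for a 2-factor. Each passage through a doubled edge offers a binary choice. The sum of the choices determines the endpoint, while their arrangement determines whether the result is connected. We control the two separately, using exchange arguments from the theory of delta-matroids and jump systems [5, 6].

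We also use two classical facts.

* **Smith's theorem [13].** A cubic Hamiltonian graph has more than one Hamilton cycle.
* **Matroid intersection [10].** Let the edges of a connected multigraph be partitioned into sets $B_1,\dots,B_t$, and let $b_1,\dots,b_t\ge0$ be integers. Suppose that, for every $Z\subseteq\{1,\dots,t\}$, deleting the sets $B_\ell$ with $\ell\in Z$ leaves at most $1+\sum_{\ell\in Z}b_\ell$ components. Then some spanning tree has at most $b_\ell$ edges in each $B_\ell$.

## 2. Diagrams and good words

A *diagram* is a 4-regular multigraph on *crossings* $0,\dots,k-1$, each with a top, bottom, left and right half-edge. Its edges are called *links*.

* A *vertical link* joins the top of $i$ to the bottom of $i+1 \pmod k$. The one from $k-1$ to $0$ is the *closing link*.
* A *horizontal link* joins the right of $i$ to the left of $\pi(i)$, where $\pi$ is a fixed permutation.

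A word $\varepsilon\in\{0,1\}^k$ pairs the half-edges at each crossing into two *transitions*:
$$
\varepsilon_i=0:\ \text{bottom–right and top–left};\qquad
\varepsilon_i=1:\ \text{bottom–left and top–right}.
$$
This partitions the links into *circuits*, each alternating between vertical and horizontal links. The word is *good* if there is just one circuit. Its *weight* is $|\varepsilon|=\sum\varepsilon_i$.

Flipping one letter changes the number of circuits by at most one. If the two transitions at that crossing lie on different circuits, the flip merges them.

The *touch graph* of a word has the circuits as vertices. For each $i$ it has an edge $i$, joining the circuits that contain the bottom and the top of $i$. The edges $0,1,\dots,k-1$ form a walk through all the vertices, so the touch graph is connected.

The following lemma is standard; compare [5].

**Lemma 1.**

(a) Flipping the letters on a spanning tree of the touch graph gives a good word.

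(b) Let $\varepsilon,\eta$ be good words that differ at $i$. If flipping $i$ in $\varepsilon$ does not give a good word, then they differ at some $j\ne i$ such that flipping both $i$ and $j$ does.

*Proof.* In (a), each flip merges two circuits. In (b), flipping $i$ gives two circuits. Some other position where $\varepsilon,\eta$ differ must lie on both, since otherwise the remaining flips leading to $\eta$ could not connect them. Flip that position. ∎

**Lemma 2.** Suppose the diagram is not bipartite. Let $J$ be an integer between the least and greatest weights of good words. Every good word $\varepsilon$ can be changed into a good word of weight $J$ by at most $\big||\varepsilon|-J\big|+2$ flips.

*Proof.* Orient the circuit of $\varepsilon$. Call a crossing *tight* if its two vertical half-edges both point in or both point out, and *loose* otherwise. This depends only on the orientations of the links. Flipping a loose crossing keeps one circuit, reversing part of it. Flipping a tight crossing splits the circuit in two and respects the orientations.

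A loose crossing exists. Otherwise, colouring each crossing by whether its vertical half-edges point in or out would give a bipartition.

By symmetry assume $|\varepsilon|<J$. If some crossing with letter 0 is loose, flip it. This raises the weight by one.

Suppose instead that all $z$ crossings with letter 0 are tight. Then two of them, $i$ and $j$, occur in the order $i,j,i,j$ on the circuit. If not, flipping them in turn would split a circuit each time, so the all-one word would have $z+1$ circuits. Every good word would then have at least $z$ zeros, contrary to the assumption on $J$.

Flipping $i$ and then $j$ splits and re-merges the circuit, respecting the orientations. The weight rises by two. If it is now $J+1$, also flip a crossing that was loose for $\varepsilon$. That crossing has letter 1 and is still loose.

Repeat until the weight is $J$. ∎

A *step* in a diagram is a horizontal link traversed from $i$ to $\pi(i)$, followed by a non-closing vertical link traversed in either direction.

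**Lemma 3.** Let $k$ be odd and $k\ge50t^2$, where $t$ is a positive integer. Suppose that no closed walk consists of one or two steps. Then for every integer $J\in[0.4k,0.6k]$ there is a good word of weight $J$ with
$$
\Big|\sum_{j<i}\varepsilon_j-\frac{iJ}{k}\Big|\le\frac{2k}{t}\qquad(0\le i\le k). \tag{1}
$$

*Proof.* Partition the crossings into intervals $B_1,\dots,B_t$, called blocks, of size $\lfloor k/t\rfloor$ or $\lceil k/t\rceil$. Put $\theta=J/k$ and
$$f_\ell(\varepsilon)=\sum_{i\in B_\ell}\varepsilon_i-\lfloor\theta|B_\ell|\rfloor .$$

*Claim 1. For every $\sigma\in\{\pm1\}^t$ there is a good word $\eta$ with $\sigma_\ell f_\ell(\eta)\ge0$ for all $\ell$.*

Take the word that is constantly 1 on $B_\ell$ if $\sigma_\ell=1$, and constantly 0 there otherwise. By Lemma 1(a), it suffices to find a spanning tree of its touch graph with at most $\lfloor0.4|B_\ell|\rfloor$ edges in each block.

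Delete the blocks indexed by a nonempty set $Z$. Each remaining block is a walk in the touch graph, so at most $t$ components contain an edge. Every other component is a single circuit that visits only crossings in deleted blocks.

At most $t$ of these circuits contain the closing link or a vertical link between two blocks. In any other, each vertical link joins equal letters. The transition rules then force all its horizontal links to be traversed in the same direction. Such a circuit consists of steps, hence of at least three steps, and so uses at least six transitions.

Each crossing has two transitions. As $|B_\ell|\ge50t$, the number of components is therefore at most
$$2t+\frac13\sum_{\ell\in Z}|B_\ell|\le\sum_{\ell\in Z}\lfloor0.4|B_\ell|\rfloor .$$
Matroid intersection proves the claim.

*Claim 2. Some good word has $|f_\ell|\le1$ for all $\ell$.*

Minimize $\Phi=\sum_\ell\max(0,|f_\ell|-1)$ over good words, and suppose the minimum is positive. Choose $\sigma$ so that some minimizer satisfies
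$$\sigma_\ell f_\ell\le0\quad\text{for all }\ell, \tag{2}$$
and take $\eta$ from Claim 1. Among the minimizers satisfying (2), choose $\varepsilon$ nearest to $\eta$ in Hamming distance. Call a flip in $B_\ell$ *forward* if it increases $\sigma_\ell f_\ell$.

Some block has $\sigma_\ell f_\ell(\varepsilon)\le-2$, so it admits a forward flip towards $\eta$. This flip lowers $\Phi$ by one and preserves (2). By minimality the result is not good, so Lemma 1(b) gives a second flip towards $\eta$ that makes it good.

If the second flip is forward, it does not increase $\Phi$, contradicting minimality. Otherwise it preserves (2) and increases $\Phi$ by at most one. We then have a minimizer satisfying (2) that is nearer to $\eta$, again a contradiction. This proves the claim.

For the word of Claim 2, each block has weight within 2 of $\theta|B_\ell|$, so the total weight is within $2t$ of $J$. The vertical links form an odd cycle, and Claim 1 gives good words of weight at most $0.4k$ and at least $0.6k$ (take $\sigma$ constant and use the bound on the tree). By Lemma 2, at most $2t+2$ further flips give a good word of weight exactly $J$. The left side of (1) is then at most $\lceil k/t\rceil+4t+2\le2k/t$. ∎

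## 3. From words to Hamilton paths

In Sections 3–5, let $H=H(A,\{s_0,s_1,s_2\})$ be connected and cubic. By [2] we may assume that $N=|A|$ is odd. Translations are automorphisms, so it suffices to find a Hamilton path from $0^-$ to $d^+$ for each $d\in A$. We are free to relabel $s_0,s_1,s_2$.

Put
$$a=s_1-s_0,\qquad b=s_0-s_2,\qquad \Lambda=\{(x,y)\in\mathbb Z^2:xa+yb=0\}.$$
The lattice $\Lambda$ has index $N$. We call the second coordinate of a vector its *height*.

Write $(x,y)^-=(xa+yb)^-$ and $(x,y)^+=(xa+yb+s_0)^+$. The edges of $H$ are
$$(x,y)^-(x,y)^+,\qquad (x,y)^-(x+1,y)^+,\qquad (x,y)^+(x,y+1)^- .$$
The first two kinds form $|A:\langle a\rangle|$ disjoint cycles, called *rows*. Edges of the third kind are *rungs*. Placing $(x,y)^-$ at $(x,y)$ and $(x,y)^+$ at $(x-\frac12,y)$ identifies the rows with the horizontal circles of integer height in $\mathbb R^2/\Lambda$.

A *target* is a vector $w=(J,k)\in\mathbb Z^2$ with $Ja+kb=d-s_2$, or equivalently $(J,k-1)^+=d^+$. The targets form a coset of $\Lambda$.

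For a *real word* $\varepsilon\in[0,1]^k$, put
$$x_i=\sum_{j<i}\varepsilon_j,\qquad P_i=(x_i,i)\qquad(0\le i\le k).$$
Call the word *simple* if $P_j-P_i\notin\Lambda$ whenever $0<j-i<k$. Suppose it is simple and every row contains one of $P_0,\dots,P_{k-1}$. It then defines a diagram, in which $P_{\pi(i)}$ is the next of these points to the right of $P_i$ on its row.

**Lemma 4.** Let $(J,k)$ be a target, and let $\Omega\subseteq[0,1]^k$ be a convex set of simple real words of weight $J$ whose points $P_0,\dots,P_{k-1}$ meet every row. Then all words in $\Omega$ define the same diagram. If $\Omega$ contains a binary word that is good for this diagram, then $H$ has a Hamilton path from $0^-$ to $d^+$.

*Proof.* Along a segment in $\Omega$, the points $P_0,\dots,P_{k-1}$ move continuously on their rows without colliding. Their cyclic orders therefore do not change.

Given a binary word in $\Omega$, start with the union of the rows. Delete the edges
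$$e_i=(x_i,i)^-(x_{i+1},i)^+\qquad(0\le i<k),$$
which are vertex-disjoint by simplicity. Add the rungs $(x_i,i-1)^+(x_i,i)^-$ for $0<i<k$, and an auxiliary edge from $d^+$ to $0^-$.

The remaining row segments correspond to the horizontal links, and the added edges to the vertical links. The minus end of $e_i$ is its right end if $\varepsilon_i=0$ and its left end if $\varepsilon_i=1$. Hence these pieces are joined exactly as the transition rules prescribe. A good word gives one spanning cycle, from which we remove the auxiliary edge. ∎

A *relation* is a triple $(c_0,c_1,c_2)\in\mathbb Z^3$ with $\sum c_i=0$ and $\sum c_is_i=0$. The map
$$(c_0,c_1,c_2)\mapsto(c_1,c_0+c_1) \tag{3}$$
identifies the relations with $\Lambda$. It also identifies the *target triples*, defined by $\sum c_i=1$ and $\sum c_is_i=d$, with the targets.

Let $h$ be the least value of $\max|c_i|$ over nonzero relations. It does not depend on the labelling.

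## 4. Elongated tori

**Proposition 5.** If $N\ge6h^2$, then $H$ is Hamilton-laceable.

After relabelling and changing sign, a shortest relation is $(h,-\alpha,-\beta)$ with $\alpha,\beta\ge0$ and $\alpha+\beta=h$. Interchanging $s_1,s_2$ interchanges $\alpha,\beta$.

We may assume $d\ne s_0$. Indeed, by [8] and Smith's theorem, $H$ has two Hamilton cycles. At most one avoids all the $s_0$-edges, so a translate of one of them contains $0^-s_0^+$.

### 4.1. The case $\alpha\beta=0$

Label so that $\beta=0$. Then $a$ has odd order $h\ge3$, and there are $m=N/h\ge2h$ rows. Write $mb=ra$ and $d^+=(E,\ell-1)^+$ with $1\le\ell\le m$. First coordinates are taken modulo $h$.

A *track* is a sequence $(X_i)$ with increments 0 or 1. As in Lemma 4, following a track means deleting the edges $(X_i,i)^-(X_{i+1},i)^+$ and adding the rungs between them. A single track through consecutive rows gives a path covering those rows. If $\ell=m$, follow any track with $X_0=0$ and $X_m=E$.

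Suppose $\ell<m$. Through rows $0,\dots,\ell-1$, follow two tracks with $X_0=0$ and $Y_0=\gamma$, whose increments differ in exactly one row. They may have $j$ and $j+e$ increments equal to 1, respectively, for any $e=\pm1$ and any $j$ with $j,j+e\in[0,\ell]$. The deleted edges are disjoint provided
$$\gamma\not\equiv0,\qquad\gamma+e\not\equiv0. \tag{4}$$

Where the increments agree, both remaining row segments join a minus end to a plus end. In the exceptional row, one segment joins the minus ends and the other joins the plus ends. So these rows are covered by two paths, one joining $(0,0)^-$ to $(\gamma,0)^-$ and one joining $(X_\ell,\ell-1)^+$ to $(Y_\ell,\ell-1)^+$.

We obtain the required Hamilton path if one of $X_\ell,Y_\ell$ equals $E$ and the other track continues through the remaining rows to $(\gamma,0)^-$. Let the continuation have $j'\in[0,m-\ell]$ increments equal to 1. We need one of

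* (i) $\gamma+j+e\equiv E$ and $j+j'+r\equiv\gamma$;
* (ii) $j\equiv E$ and $j+e+j'+r\equiv0$.

In (ii) we can satisfy (4) by taking $\gamma=e$.

If $m-\ell\ge h$, then $j'$ can have any residue. For $E\in\{0,1\}$ use (ii) with $j=E$ and $e=1-2E$. Otherwise use (i) with $j=0$, $e=1$ and $\gamma=E-1$.

If $m-\ell<h$, then $\ell\ge h$, so $j$ can have any residue. Take $j'=0$. If $E+r\equiv\pm1$, use (ii). Otherwise use (i) with $e=1$, $2j\equiv E-r-1$ and $\gamma=j+r$. Then (4) holds, since $2\gamma\equiv E+r-1$ and $2(\gamma+1)\equiv E+r+1$.

### 4.2. Choosing a direction

Now let $\alpha,\beta\ge1$. The vector $\lambda=(-\alpha,\beta)$ is primitive in $\Lambda$. Hence the linear form $\xi(x,y)=\beta x+\alpha y$ satisfies
$$\xi(\Lambda)=N\mathbb Z,\qquad\Lambda\cap\ker\xi=\mathbb Z\lambda.$$
Let $D$ be the unique value of $\xi$ on targets that lies in $(\alpha,N+\alpha]$. Let $D'\in(\beta,N+\beta]$ be the corresponding number when $s_1,s_2$ are interchanged.

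For a target triple we have $D\equiv\beta c_1+\alpha(1-c_2)$ and $D'\equiv\alpha c_2+\beta(1-c_1)$ modulo $N$. Thus $D+D'\equiv h$, and $D+D'>h$ gives $D+D'\ge N+h$. We may therefore choose the labelling so that
$$3h^2\le D\le N+\alpha .$$

### 4.3. The case $\beta\ge2$

There are two targets $(J,k)$ with $\xi(J,k)=D$ and $\beta\le J<\beta+2\alpha$. Their heights differ by $\beta$. Choose one, with $k$ odd if $\beta$ is odd. Since $\alpha(k-J)=D-hJ\ge h^2$, we have $k-J\ge\beta$.

Every real word of length $k$ and weight $J$ is simple. Indeed, each letter increases $\xi$ by $\alpha+\beta\varepsilon_i\ge\alpha$. So for $0<j-i<k$,
$$0<\xi(P_j-P_i)\le D-\alpha\le N.$$
If $P_j-P_i\in\Lambda$, equality must hold twice, which forces $P_j-P_i=(J,k-1)$. This means $d=s_0$, which was excluded. The points meet every row, because the number of rows divides $\beta$.

Compute the diagram using the constant real word $J/k$. For this word, $0\le\xi(P_i)<N$ for all $i<k$. On the horizontal line through $P_i$, a point $P_j+\nu$ with $j<k$, $\nu\in\Lambda$ and $\xi$-value in $[0,N)$ must have $\nu\in\mathbb Z\lambda$. Consequently
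$$\pi(i)=i+\beta\qquad(0\le i<k-\beta).$$
The diagram has cycles of lengths $k$ and $\beta+1$, so it is not bipartite.

Call the closing link and the $\beta$ other horizontal links *exceptional*. Away from these, a circuit of the all-zero word advances from $i$ to $i+\beta+1$, and a circuit of the all-one word advances from $i$ to $i+\beta-1>i$. So every circuit of either word contains an exceptional link, and each word has at most $\beta+1$ circuits.

By Lemma 1(a), there are good words of weight at most $\beta$ and of weight at least $k-\beta$. Lemma 2 gives a good word of weight $J$, and Lemma 4 applies.

### 4.4. The case $\beta=1$

Write $p=\alpha$. We may take $A=\mathbb Z_N$, $a=1$ and $b=p$. There is one row, and a word describes a walk in $\mathbb Z_N$ from $0$ with increments $p+\varepsilon_i$. It must end at $D$. Also $D<N+p$, since $d\neq s_0$.

If $\pi(i)=i+1$ and $\varepsilon_i=0$, crossing $i$ just carries its left and bottom links on to the bottom and left of $i+1$. So a subword $0^{c-1}1$ whose points are consecutive on the row connects the surrounding links in the same way as a single crossing with letter 1. For $p=1$, it follows that the simple word $0^{D-2}1$ is good.

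Let $p\ge2$. Choose $\gamma,\gamma'\in[1,p]$ and $c\ge1$ with
$$D-\gamma'+cp+1=N+\gamma$$
as follows. If $D\le N$, take $\gamma'=1$ and $\gamma\equiv D-N\pmod p$. If $D>N$, take $\gamma=p$, $\gamma'=D-N+1$ and $c=1$.

Write $D=\ell p+\gamma+\gamma'+j-1$ with $1\le j\le p$. Then $\ell\ge3p$. Consider the word of length $2\ell$
$$U=(10)^{\gamma-1}(00)^i(11)^j(00)^{i'}(01)^{\gamma'-1},\qquad i+i'=\ell-\gamma-\gamma'-j+2\ge2 .$$
Let $\omega,\omega'$ consist of its odd-numbered and even-numbered letters, respectively, and put
$$\varepsilon=\omega\,0^{c-1}1\,\omega'.$$
The three parts lead from $0$ to $D-\gamma'$, then to $N+\gamma$, and then to $N+D$.

Modulo $N$, the walk of $\omega'$ runs from $\gamma$ to $D$. Its lead over the walk of $\omega$ falls from $\gamma$ to 1, stays at 1, and finally rises to $\gamma'$. The starting points of their letters strictly alternate along the row. They are followed by the $c$ points of the middle part, the last of which is $N+\gamma-p-1<N$. So all these points are distinct.

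The endpoint $D$ coincides with none of them, except possibly $0$. If $D<N$, it lies between the consecutive points $D-1$ and $\min(D-1+p,N)$. If $D>N$, its residue lies between the consecutive points $0$ and $p$. Thus $\varepsilon$ is simple.

Replace the middle part by a single crossing, and list the crossings in row order. They carry the cyclic word $U1$. Horizontal links now advance one place and vertical links advance two places, cyclically.

Each gap between consecutive crossings is spanned by three links: a horizontal link, a *near* vertical link ending at the next crossing, and a *far* vertical link. Passing a crossing has the following effect.

* Letter 0 continues the three strands by near $\to$ horizontal $\to$ far $\to$ near.
* Letter 1 joins the incoming horizontal and near links, continues far $\to$ near, and joins the outgoing horizontal and far links.

Start just after a letter 1, with the near strand and the piece joining the other two links. If the number of zeros before the next 1 is 0 or 1 modulo 3, that next crossing splices the piece into the strand, which emerges as the new near link. Hence there is just one circuit, provided no maximal run of zeros in the cyclic word has length $2\pmod3$.

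In $U1$, all runs of zeros have length at most 1, except for two whose lengths are $2i$ and $2i'$ plus constants. Each of these excludes one residue of $i$ modulo 3. Some $i\in\{0,1,2\}$ therefore gives a good word, and Lemma 4 completes the proof of Proposition 5. ∎

## 5. Proof of Theorem A

By Proposition 5, we may assume $10^{61}\le N<6h^2$. We shall find a target to which Lemma 3 applies. Let $\|\cdot\|$ be the maximum norm on $\mathbb R^2$, and let $y(\cdot)$ denote height.

**The labelling.** Take a target triple with $\max|c_i|$ least. Its entries sum to 1, so we may label the $s_i$ so that $c_2\ge1$. The corresponding target $w_0$ has $y(w_0)\le0$.

**Lattice estimates.** By (3), every nonzero vector of $\Lambda$ has norm at least $h/2$, and some nonzero $\lambda\in\Lambda$ has norm at most $h$. The elements $c_0(s_0-s_2)+c_1(s_1-s_2)$ with $0\le c_0,c_1<h/2$ are distinct, so $N\ge h^2/4$.

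Every point $P$ of the plane is within $7h$ of $\Lambda$. To see this, take $\lambda$ primitive and translate $P$ by $\Lambda$ so that $|\det(\lambda,P)|\le N/2$. Then $P$ is within $N/h<6h$ of the line $\mathbb R\lambda$, and so within $7h$ of $\mathbb Z\lambda$.

**A basis.** We claim that $\Lambda$ has a basis $\mu_1,\mu_2$ in the cone $0.4y\le x\le0.6y$ whose heights $y_1,y_2$ are odd and lie in $[100h,2000h]$.

Choose lattice points within $7h$ of $(135h,300h)$ and of $(165h,300h)$. They are independent and lie in the cone. In the triangle they span with $0$, choose two independent lattice points with least absolute determinant. Their own triangle with $0$ contains no further lattice point, so they form a basis, with heights at most $307h$.

At least one height is odd, since $(0,N)\in\Lambda$. If the other is even, replace that vector by the sum of the two. Finally, while the smaller height is below $100h$, add twice the higher vector to the lower one. The final heights are at most $100h+2\cdot614h<2000h$. This proves the claim.

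**The target.** Put $\rho=10^{-5}$. We construct a target $w=(J,k)=\tau_1\mu_1+\tau_2\mu_2$ with $k$ odd, $\tau_1\ge1$, $0<\tau_2<2$ and $k\le8000h$, such that
$$|\det(\nu,w)|\ge\rho N\quad\text{for all }\nu\in\Lambda\text{ with }0<y(\nu)<k. \tag{5}$$
For $\nu=i\mu_1+j\mu_2$ we have $|\det(\nu,w)|=N|i\tau_2-j\tau_1|$. If $j\le0$ and $y(\nu)>0$, then $i\ge1$, and this is at least $N\tau_2$. We will have $\tau_2\ge\rho$, so only $j\ge1$ needs checking.

*Case 1: some coordinate of $w_0$ in this basis is at distance at least $\rho$ from $\mathbb Z$.* By symmetry, let it be the second. Choose a target with $\tau_2\in[\rho,1-\rho]$, $\tau_1\in[1,3)$ and $k$ odd. If $j\ge1$ and $y(\nu)<k$, then $i<\tau_1$. Hence
$$j\tau_1-i\tau_2\ge\tau_1(1-\tau_2)\ge\rho.$$

*Case 2: some target has both coordinates less than $\rho$ in absolute value.* Its norm is at most $0.04h$, so its triple has entries less than $h/2$ in absolute value. The same holds for the triple of $w_0$, by minimality. By the definition of $h$, the two targets are equal.

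Take $w=w_0+c\mu_1+\mu_2$, with $c\in\{2,3\}$ chosen to make $k$ odd. Since $y(w_0)\le0$, we have $k\le cy_1+y_2$. If $j\ge1$ and $y(\nu)<k$, then $i\le c-1$. Hence
$$j\tau_1-i\tau_2\ge c-\rho-(c-1)(1+\rho)=1-c\rho\ge\rho .$$

In both cases $0.4k\le J\le0.6k$ and $k\ge y_1\ge100h$.

**Simplicity.** Put $t=10^{15}$. Let $\Omega$ be the convex set of real words of length $k$ and weight $J$ that satisfy (1). For any such word,
$$|\det(P_j-P_i,w)|\le\frac{4k^2}{t}<10^{-14}k^2<\rho N,$$
where the last inequality uses $N\ge h^2/4$ and $k\le8000h$. By (5), every word in $\Omega$ is simple.

**The diagram.** Use the constant word in $\Omega$, for which $P_i=(i/k)w$. Any point on a row has a representative $P$ with $\mu_2$-coordinate in $[0,1)$ and integer height $i\in[0,y_1)$. Then $P-P_i$ is horizontal and $|\det(\mu_1,P-P_i)|\le2N$, so
$$\|P-P_i\|\le2N/y_1\le0.12h.$$
Thus the points $P_0,\dots,P_{k-1}$ meet every row, and every horizontal link has length at most $0.24h$.

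A closed walk of one or two steps would lift to a lattice vector $(x,0)+e\,w/k$, with $0<x\le0.48h$ and $e$ an integer with $|e|\le2$. This vector is nonzero and has norm at most $0.48h+2<h/2$, which is impossible.

Finally, $k\ge100h>40\sqrt N\ge50t^2$. Lemma 3 gives a good word in $\Omega$, and Lemma 4 gives the Hamilton path. ∎

## 6. Proof of Theorem B

By [2], assume $|A|$ is odd. Let $X$ be a connected Cayley graph on $\mathrm{Dih}(A)$, given by sets $R,S$ as in the introduction.

### 6.1. The case $R\ne\emptyset$

Let $K=\langle R\rangle$ and $Y=\mathrm{Cay}(K,R)$. The graph $Y$ contains an odd cycle. If $K=A$, then $X$ has a spanning subgraph $Y\square K_2$.

Otherwise, take a Hamilton cycle in the quotient Haar graph on $A/K$, using [8]. Lift each of its edges to a $K$-invariant perfect matching between copies of $Y$. These matchings and the copies of $Y$ form a spanning subgraph of $X$. For a suitable $c\in K$, this subgraph is a Cayley graph on the abelian group
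$$(K\times\mathbb Z)/\langle(c,\,2|A:K|)\rangle.$$

In both cases $X$ has a spanning subgraph that is a connected non-bipartite abelian Cayley graph of valency at least 3. By [7], $X$ is Hamilton-connected.

### 6.2. The case $R=\emptyset$

Now $X=H(A,S)$ with $|S|\ge3$. We first record a layering argument of a standard kind; compare [2].

**Lemma 6.** If $S'\subseteq S$ and $|S'|\ge3$, and the components of $H(A,S')$ are Hamilton-laceable, then so is $X$.

*Proof.* By induction and translation, assume $S=S'\cup\{s\}$ and $0\in S'$. The components can be listed cyclically as $L_0,\dots,L_{m-1}$, so that the $s$-edges match the plus vertices of $L_i$ to the minus vertices of $L_{i+1}$. Let $u\in L_0$ be a minus vertex and $v\in L_j$ a plus vertex. If $j=m-1$, concatenate Hamilton paths of the layers.

Suppose $j<m-1$. Given distinct minus vertices $p,p'$ and a plus vertex $q$ in one layer, take a Hamilton path from $p$ to $q$ and delete the edge preceding $p'$. This covers the layer by a path from $p'$ to $q$ and a path from $p$ to another plus vertex.

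Apply this successively to $L_0,\dots,L_j$. These layers are then covered by a path from $u$ to some plus vertex $z\in L_j$, and a disjoint path from some minus vertex $u'\in L_0$ to $v$. Join $z$ to $u'$ through Hamilton paths of the remaining layers. ∎

Put $N_0=10^{61}$. If the differences of some three elements of $S$ generate a subgroup of order at least $N_0$, then Theorem A and Lemma 6 finish the proof. Otherwise every element of $S-S$ has order less than $N_0$. Then $|A|\le N_0^{|S|}$, so $|S|$ is large when $|A|$ is large.

Fix $t$ with $3^t\ge N_0$, and order $S$. Colour each pair by the order of its difference. Colour each increasing $(t+1)$-tuple $(z_0,\dots,z_t)$ by its lattice of relations,
$$\Big\{c\in\mathbb Z^{t+1}:\ \sum c_i=0,\ \sum c_iz_i=0\Big\}.$$
The number of colours is bounded, since every such lattice contains $N_0!$ times each integer vector of sum zero. For large $|A|$, Ramsey's theorem gives $s_0<\dots<s_{t+1}$ in $S$ such that all differences have the same order $n\ge3$ and all $(t+1)$-tuples have the same relations.

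Let $c$ be such a relation. Comparing the tuples that omit $s_i$ and $s_{i+1}$ gives $c_i(s_{i+1}-s_i)=0$, so $n\mid c_i$ for $0\le i\le t$. Hence the elements $e_i=s_i-s_0$, $1\le i\le t$, form a basis of a subgroup $\mathbb Z_n^t$. By Lemma 6, it remains to show that
$$H_0=H(\mathbb Z_n^t,\{0,e_1,\dots,e_t\})$$
is Hamilton-laceable.

The Cayley digraph of $\mathbb Z_n^{t-1}$ with generators $-e_2,\dots,-e_t$ has a directed Hamilton cycle. To construct one inductively, precede each arc of the previous cycle by $n-1$ arcs in the new direction.

In $H_0$, keep the edges of types $0$ and $e_1$. They form one cycle of length $2n$ for each coset of $\langle e_1\rangle$. For each arc of the directed Hamilton cycle, also keep the corresponding $\langle e_1\rangle$-invariant matching, from the plus vertices of one coset to the minus vertices of the next.

This spanning subgraph consists of $n^{t-1}$ rows joined cyclically by rungs, as in Section 3. It is therefore a connected cubic Haar graph over $\mathbb Z^2/\langle(n,0),(-r,n^{t-1})\rangle$ for some $r$. This group has order $n^t\ge N_0$, so Theorem A applies. ∎

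## References

1. B. Alspach, *Honeycomb toroidal graphs*, arXiv:2007.05133.
2. B. Alspach, C. C. Chen, M. Dean, *Hamilton paths in Cayley graphs on generalized dihedral groups*, Ars Math. Contemp. 3 (2010), 29–47.
3. B. Alspach, C. C. Chen, K. McAvaney, *On a class of Hamiltonian laceable 3-regular graphs*, Discrete Math. 151 (1996), 19–38.
4. B. Alspach, C.-Q. Zhang, *Hamilton cycles in cubic Cayley graphs on dihedral groups*, Ars Combin. 28 (1989), 101–108.
5. A. Bouchet, *Greedy algorithm and symmetric matroids*, Math. Programming 38 (1987), 147–159.
6. A. Bouchet, W. H. Cunningham, *Delta-matroids, jump systems, and bisubmodular polyhedra*, SIAM J. Discrete Math. 8 (1995), 17–32.
7. C. C. Chen, N. F. Quimpo, *On strongly Hamiltonian abelian group graphs*, Lecture Notes in Math. 884, Springer, 1981, 23–34.
8. J. Chen, J. Ou, Y.-L. Qin, B. Xia, K. Yuan, *Hamilton cycles in generalized dihedral Cayley graphs and digraphs*, arXiv:1810.13311.
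9. S. Du, T. Zhou, *Hamilton cycles in vertex-transitive graphs of order $6p$*, arXiv:2409.06138.
10. J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and Their Applications, Gordon and Breach, 1970, 69–87.
11. D. Marušič, T. D. Parsons, *Hamiltonian paths in vertex-symmetric graphs of order $5p$*, Discrete Math. 42 (1982), 227–242.
12. D. W. Morris, K. Wilk, *Cayley graphs of order $kp$ are hamiltonian for $k<48$*, arXiv:1805.00149.
13. W. T. Tutte, *On Hamiltonian circuits*, J. London Math. Soc. 21 (1946), 98–101.
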